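\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathbf{1}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\LR}{\mathrm{LR}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cR}{\mathcal{R}}
\allowdisplaybreaks

\begin{document}

\title{\bf The Logrank Test under Randomization:\\ An Optimal Error Bound and a Minimal Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The logrank test can be justified by the random assignment of treatments, with all potential event times held fixed, even when censoring depends on the treatment. Li and Small proved this for Bernoulli randomized experiments, under conditions on the ties, the amount of censoring, the allocation ratio and the number of strata. We remove these conditions and determine the rate of convergence. Let $\sigma^2$ be the variance of the observed-expected difference. Under Fisher's null hypothesis, the standardized logrank statistic is within Kolmogorov distance $120/\sigma$ of the standard Gaussian distribution, for every finite population. This holds under Bernoulli or complete randomization with non-informative i.i.d.\ censoring in each stratum, for any number of strata of any sizes. The order $1/\sigma$ is optimal. In the unstratified Bernoulli experiment, $\sigma\to\infty$ is also necessary for the conclusion of Li and Small's theorem. The upper bound is a case of a more general one that needs only exchangeability within strata, either of the pairs of assignments and censoring times or of the event times.
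\end{abstract}

{\bf Keywords}: Berry--Esseen bound; Complete randomization; Finite population inference; Stein's method; Stratified logrank test

\section{Introduction}

\subsection{Finite population inference for censored outcomes}

The logrank test (Mantel 1966) is the usual way to compare times to an event between two arms of a trial. Its classical theory treats the event times as independent and identically distributed (i.i.d.) draws from a superpopulation (Aalen 1978; Gill 1980). In a randomized experiment one may prefer to fix the potential event times and let the design supply the randomness. If the treatment can affect censoring, the hypothesis of no effect on the event times does not determine the distribution of the statistic. The test then rests on a Gaussian approximation, so it matters when that approximation holds and how accurate it is.

\subsection{Gaussian approximations for the logrank statistic}

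Zhang and Rosenberger (2005) obtained a Gaussian limit under randomization when each unit has the same censoring time in both arms. Li and Small (2023) allowed the censoring to differ between arms. For a Bernoulli experiment with non-informative i.i.d.\ censoring, they proved that the usual variance estimator is consistent and that the standardized statistic is asymptotically Gaussian. They treated two regimes. In one, the largest group of tied event times among the $n$ units has size $o(n^{1/3})$. In the other, the number of distinct event times is bounded. In both, the assignment probabilities have positive limits and the variance grows faster than $(n\log n)^{1/2}$. Their stratified version has a fixed number of large strata. The recent confidence intervals of D'Agostino McGowan et al.\ (2026) rely on the same two regimes.

Error bounds are available for \emph{linear} permutation statistics. Bolthausen (1984) treated one stratum, and Tian, Yang and Ding (2025) treated arbitrary strata. With treatment-dependent censoring the logrank scores change with the assignment, so these bounds do not apply. Under superpopulation models there are higher-order approximations for the Cox model (Gu 1992; Tu et al.\ 2005) and limit theorems for covariate-adaptive designs (Ye and Shao 2020; Ye, Shao and Yi 2024). These use the randomness of the event times. We know of no earlier rate of convergence in the setting of Li and Small, and of no bound for the standardized logrank statistic, in either setting, that is uniform over ties, censoring and stratification.

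\subsection{Our contribution}

We prove a finite-sample bound that depends only on the variance $\sigma^2$ of the observed-expected difference and has the optimal order $1/\sigma$. The single requirement $\sigma\to\infty$ therefore replaces all three regularity conditions of Li and Small (2023), and we show that their unstratified theorem can hold under no weaker requirement. The bound also covers designs outside their theory, including complete randomization, matched pairs and blocks of mixed sizes.

General martingale limit theorems lose at least a logarithmic factor in the rate (Bolthausen 1982), so we argue differently. The observed-expected difference is a sum over pairs of units, and each term changes sign when the two event times are exchanged. This gives an exact identity, to which we apply the exchangeable pair technique of Shao and Zhang (2019) and Zhang (2022). The new work is to bound the resulting error terms, and the effect of estimating the variance, in terms of $\sigma$ alone.

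Section \ref{sec:frame} sets up the problem. Section \ref{sec:bound} gives the error bounds, and Section \ref{sec:iff} gives the necessary and sufficient condition. Section \ref{sec:super} turns to random event times, and Section \ref{sec:disc} discusses limitations. The proofs are in the Supplementary Material.

\section{Framework, notation and assumptions}\label{sec:frame}

\subsection{Potential outcomes and the logrank statistic}

There are $n$ units, divided into fixed strata. A single stratum is allowed. Unit $i$ has potential event times $T_i(1),T_i(0)$, potential censoring times $C_i(1),C_i(0)\in[0,\infty]$, and assignment $Z_i\in\{0,1\}$. Write $T_i=T_i(Z_i)$ and $C_i=C_i(Z_i)$. The unit is at risk at time $t$ if $\min(T_i,C_i)\ge t$, and it has an observed event at $t$ if $T_i=t\le C_i$. Fisher's null hypothesis is
\[
H_0:\ T_i(1)=T_i(0)\quad(1\le i\le n).
\]

In a given stratum, let $t_1<\dots<t_K$ be the distinct values of the $T_i$. Let $d_k$ and $n_k$ count the units with $T_i=t_k$ and $T_i\ge t_k$, and put $h_k=d_k/n_k$. Let $N_{zk}$ and $D_{zk}$ count the units of arm $z$ that are at risk at $t_k$ and that have an observed event at $t_k$, and put $S_{zk}=N_{zk}-D_{zk}$. The totals over both arms are $N_k,D_k,S_k$. With $0/0=0$, the contingency table at $t_k$ contributes
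\[
X_k=D_{1k}-\frac{D_kN_{1k}}{N_k},\qquad V_k=\frac{D_kS_kN_{1k}N_{0k}}{N_k^2(N_k-1)}.
\]
Summing over all tables of all strata, define
\[
L=\sum X_k,\qquad U=\sum V_k,\qquad \LR=L/\sqrt U .
\]
Thus $\LR$ is the ordinary logrank statistic for one stratum, and the stratified logrank statistic otherwise. If $U=0$, then $L=0$ and $\LR=0$. For a random variable $W$, let
\[
\rho(W)=\sup_x|\pr(W\le x)-\Phi(x)|,
\]
where $\Phi$ is the standard Gaussian distribution function. Through Section \ref{sec:iff}, every distribution is conditional on all potential event times.

\subsection{Treatment assignment and censoring mechanisms}

Our weakest assumption is a symmetry.

\begin{assumption}\label{a:exch}
The joint distribution of the pairs $(Z_i,C_i)$ is unchanged when units are permuted within strata.
\end{assumption}

This permits dependent assignments, and also censoring times that share a common random factor. The standard designs form a special case.

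\begin{assumption}\label{a:design}
The assignments and potential censoring times are independent across strata. In each stratum,
\begin{itemize}
\item[(i)] the pairs $(C_i(1),C_i(0))$ are i.i.d.\ and independent of the assignments;
\item[(ii)] either the $Z_i$ are i.i.d.\ Bernoulli with mean $p_1$, or the treated units form a simple random sample containing a fixed fraction $p_1$ of the stratum.
\end{itemize}
\end{assumption}

Write $p_0=1-p_1$ and $G_z(t)=\pr\{C_i(z)\ge t\}$. These may vary between strata and with $n$. The main setting of Li and Small (2023) is Assumption \ref{a:design} with one stratum and Bernoulli assignment.

Under Assumption \ref{a:exch} and $H_0$ we have $\E L=0$ and $\Var(L)=\E U$; see Appendix \ref{app:main}. We write $\sigma^2=\E U$.

\section{Finite-sample accuracy of the Gaussian approximation}\label{sec:bound}

\subsection{Exchangeable assignment and censoring}

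The first theorem places no condition on the potential event times or on the strata.

\begin{theorem}\label{t:exch}
Under Assumption \ref{a:exch} and $H_0$,
\[
\rho(\LR)\le 100\,\E\left(\frac1{1+\sqrt U}\right).
\]
In particular, $\LR$ converges in distribution to $\mathcal N(0,1)$ whenever $U\to\infty$ in probability.
\end{theorem}

The accuracy of the test is thus governed by the variance estimate that is already computed in carrying it out. The ratio $U/\sigma^2$ need not converge to a constant. It typically does not when all units share one random length of follow-up.

\subsection{Bernoulli and completely randomized experiments}

Under the standard designs $U$ is concentrated, and the bound can be stated in terms of $\sigma$.

\begin{theorem}\label{t:design}
Under Assumption \ref{a:design} and $H_0$, if $\sigma>0$, then
\begin{equation}\label{e:main}
\rho(\LR)\le\frac{120}{\sigma},\qquad \E\left(\frac U{\sigma^2}-1\right)^2\le\frac{90}{\sigma^2}.
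\end{equation}
Moreover,
\begin{equation}\label{e:lower}
\sigma^2\ge\sum_{\text{strata}}p_1p_0\sum_{k}d_k(1-h_k)G_1(t_k)G_0(t_k).
\end{equation}
\end{theorem}

For Bernoulli assignment, \eqref{e:lower} appears in the supplement of Li and Small (2023). When $\sigma^2$ is of order $n$, \eqref{e:main} gives the rate $n^{-1/2}$.

The order $1/\sigma$ cannot be improved, even in their setting. Take one stratum of even size $n$, Bernoulli assignment with $p_1=1/2$, and no censoring. Let half of the event times equal $1$ and the others equal $2$. Then $L=(D_{11}-S_{11})/2$, so $2L+n/2$ is binomial with parameters $(n,1/2)$, and $\sigma^2=n/16$. Hence $\LR$ has an atom at zero of mass $\binom n{n/2}2^{-n}\ge(2n)^{-1/2}$. Since $\Phi$ is continuous,
\[
\rho(\LR)\ge\frac1{2\sqrt{2n}}\ge\frac1{12\sigma}.
\]

\section{A necessary and sufficient condition}\label{sec:iff}

We now consider a sequence of finite populations. Statement (b) below is the conclusion of Theorems 4 and 5 of Li and Small (2023).

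\begin{theorem}\label{t:iff}
Along a sequence of finite populations satisfying $H_0$, suppose that Assumption \ref{a:design} holds with one stratum and Bernoulli assignment, and that $\sigma>0$. The following are equivalent:
\begin{itemize}
\item[(a)] $\sigma\to\infty$;
\item[(b)] $U/\sigma^2\to1$ in probability and $\LR\to\mathcal N(0,1)$ in distribution.
\end{itemize}
The implication from (a) to (b) holds for every design and stratification allowed by Assumption \ref{a:design}.
\end{theorem}

The reason for necessity is discreteness. If $\sigma$ stays bounded and $U$ is nearly constant, then $L$ nearly lies on a translate of the integers.

Inequality \eqref{e:lower} makes (a) easy to check. The test is asymptotically valid in each of the following cases, none of which meets the conditions of Li and Small. In the first two, $p_1\in(0,1)$ is fixed.
\begin{itemize}
\item \emph{Grouped times.} With no censoring and $\sqrt n$ groups of $\sqrt n$ tied event times, $\sigma^2\ge p_1p_0(n-\sqrt n)/2$.
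\item \emph{Rare events.} With no ties and follow-up ending at $t_m$, where $m<n$, we have $\sigma^2\ge p_1p_0m/2$. Thus $m$ may diverge arbitrarily slowly.
\item \emph{Unequal arms.} With no ties and no censoring, $\sigma^2\ge p_1p_0(n-1)/2$. It suffices that both expected arm sizes diverge.
\item \emph{Matched pairs.} A pair contributes $1/4$ to $U$ if one member has an observed event that the other is known to survive, and $0$ otherwise. It suffices that the expected number of such pairs diverges.
\end{itemize}

\section{Extension to superpopulation inference}\label{sec:super}

The proof of Theorem \ref{t:exch} uses only that event times are matched at random with the pairs $(Z_i,C_i)$. The event times can supply this randomness equally well.

\begin{theorem}\label{t:super}
Suppose that, given all the pairs $(Z_i,C_i)$, the distribution of $(T_1,\dots,T_n)$ is unchanged by permutations within strata. Then the bound of Theorem \ref{t:exch} holds conditionally on these pairs.
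\end{theorem}

This includes the classical null model of i.i.d.\ event times with independent censoring. The event time distribution, the assignments and the censoring times are all arbitrary.

\section{Conclusion and Discussion}\label{sec:disc}

For the standard randomized designs, the error of the Gaussian approximation to the logrank statistic is at most an absolute constant times $1/\sigma$, and this order is attained. We have not optimized the constants, and they are too large to certify a $p$-value in a trial of ordinary size. The necessity in Theorem \ref{t:iff} concerns the two statements in (b) together, and is proved only for the unstratified Bernoulli experiment. Assumption \ref{a:exch} refers to the strata used in the analysis, so it does not cover an analysis that ignores the blocks of the design. Weighted logrank statistics are not treated here.

\section*{References}
\begingroup\small
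\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}
\item Aalen, O. (1978). Nonparametric inference for a family of counting processes. \emph{Ann. Statist.} 6, 701--726.
\item Bolthausen, E. (1982). Exact convergence rates in some martingale central limit theorems. \emph{Ann. Probab.} 10, 672--688.
\item Bolthausen, E. (1984). An estimate of the remainder in a combinatorial central limit theorem. \emph{Z. Wahrsch. Verw. Gebiete} 66, 379--386.
\item Boucheron, S., Lugosi, G. and Massart, P. (2013). \emph{Concentration Inequalities}. Oxford University Press.
\item Chen, L. H. Y., Goldstein, L. and Shao, Q.-M. (2011). \emph{Normal Approximation by Stein's Method}. Springer.
\item D'Agostino McGowan, L., Rigdon, J., Li, X. and Small, D. (2026). Randomization inference for treatment effects on survival outcomes. arXiv:2608.16529.
\item Diaconis, P. and Shahshahani, M. (1981). Generating a random permutation with random transpositions. \emph{Z. Wahrsch. Verw. Gebiete} 57, 159--179.
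\item Garsia, A. M. (1973). \emph{Martingale Inequalities}. Benjamin.
\item Gill, R. D. (1980). \emph{Censoring and Stochastic Integrals}. Mathematisch Centrum.
\item Gu, M. (1992). On the Edgeworth expansion and bootstrap approximation for the Cox regression model under random censorship. \emph{Canad. J. Statist.} 20, 399--414.
\item Li, X. and Small, D. S. (2023). Randomization-based test for censored outcomes: a new look at the logrank test. \emph{Statist. Sci.} 38, 92--107. arXiv:2107.02849.
\item Mantel, N. (1966). Evaluation of survival data and two new rank order statistics arising in its consideration. \emph{Cancer Chemother. Rep.} 50, 163--170.
\item Shao, Q.-M. and Zhang, Z.-S. (2019). Berry--Esseen bounds of normal and nonnormal approximation for unbounded exchangeable pairs. \emph{Ann. Probab.} 47, 61--108.
\item Tian, P., Yang, F. and Ding, P. (2025). Stratified permutational Berry--Esseen bounds and their applications to statistics. arXiv:2503.13986.
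\item Tu, D., Chen, J., Shi, P. and Wu, Y. (2005). A Bartlett type correction for Rao's score test in Cox regression model. \emph{Sankhy\=a} 67, 722--735.
\item Vatutin, V. A. and Mikhailov, V. G. (1982). Limit theorems for the number of empty cells in an equiprobable scheme for group allocation of particles. \emph{Theory Probab. Appl.} 27, 734--743.
\item Wang, R., Lagakos, S. W. and Gray, R. J. (2010). Testing and interval estimation for two-sample survival comparisons with small sample sizes and unequal censoring. \emph{Biostatistics} 11, 676--692.
\item Ye, T. and Shao, J. (2020). Robust tests for treatment effect in survival analysis under covariate-adaptive randomization. \emph{J. R. Stat. Soc. B} 82, 1301--1323.
\item Ye, T., Shao, J. and Yi, Y. (2024). Covariate-adjusted log-rank test: guaranteed efficiency gain and universal applicability. \emph{Biometrika} 111, 691--705.
\item Zhang, Y. and Rosenberger, W. F. (2005). On asymptotic normality of the randomization-based logrank test. \emph{J. Nonparametr. Stat.} 17, 833--839.
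\item Zhang, Z.-S. (2022). Berry--Esseen bounds for generalized $U$-statistics. \emph{Electron. J. Probab.} 27. arXiv:2104.03479.
\end{list}
\endgroup

\newpage
\setcounter{section}{0}
\setcounter{theorem}{0}
\renewcommand{\thesection}{A\arabic{section}}
\renewcommand{\thetheorem}{A\arabic{theorem}}
\renewcommand{\thelemma}{A\arabic{lemma}}
\begin{center}\bf\LARGE Supplementary Material\end{center}

Appendix \ref{app:perm} proves the error bound in a permutation model. Appendix \ref{app:main} deduces Theorems \ref{t:exch}, \ref{t:design} and \ref{t:super}. Appendix \ref{app:nec} proves Theorem \ref{t:iff}. We write $\|W\|=(\E W^2)^{1/2}$.

\section{Gaussian approximation in a permutation model}\label{app:perm}

\subsection{The model and its basic properties}

In the \emph{permutation model}, each unit $v$ has a fixed assignment $z_v$ and a fixed censoring time $c_v$. The event times $T_v$ in each stratum are a uniformly random arrangement of a fixed list, independently across strata. The same kind of permutation underlies an imputation test of Wang, Lagakos and Gray (2010). In this appendix, $\sigma^2=\E U$ is computed under this model.

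\begin{theorem}\label{t:perm}
In the permutation model, $\rho(\LR)\le100/(1+\sigma)$.
\end{theorem}

Within a stratum, put
\[
\delta_{vk}=\I(T_v=t_k),\qquad \cA_k=\{v:T_v\ge t_k\},\qquad \cR_k=\{v\in\cA_k:c_v\ge t_k\}.
\]
Let $\cF_k$ be generated by all $\delta_{vj}$ with $j\le k$, and let $\cG_k$ be generated by $\cF_{k-1}$ and $D_k$. Given $\cF_{k-1}$, the units with $\delta_{vk}=1$ are a simple random sample of size $d_k$ from $\cA_k$. Therefore
\begin{equation}\label{e:haz}
\E(\delta_{vk}\mid\cF_{k-1})=h_k\I(v\in\cA_k),\qquad \E(D_k/N_k\mid\cF_{k-1})\le h_k.
\end{equation}
If $\cF_{k-1}$-measurable coefficients $\alpha_v$ sum to zero over $\cA_k$, then $\sum_{v\in\cA_k}\alpha_v\delta_{vk}$ has conditional mean zero and conditional variance
\begin{equation}\label{e:srs}
\kappa_k\sum_{v\in\cA_k}\alpha_v^2,\qquad\text{where}\quad \kappa_k=\frac{d_k(n_k-d_k)}{n_k(n_k-1)}\le h_k.
\end{equation}
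Given $\cG_k$, the observed events are a simple random sample of size $D_k$ from $\cR_k$. Thus $D_{1k}$ is conditionally hypergeometric, and $X_k$ has conditional mean $0$ and conditional variance $V_k$. This is the counterpart of the martingale property in Li and Small (2023). Together with \eqref{e:srs}, it gives
\begin{equation}\label{e:EV}
\E L=0,\qquad \E L^2=\sigma^2,\qquad \E V_k=\E X_k^2=\kappa_k\E(N_{1k}N_{0k}/N_k).
\end{equation}

Sums over $u,v$ run over ordered pairs of distinct units in a common stratum. With $N(t)$ the number at risk in that stratum at time $t$, define
\[
a_{uv}=\frac{\I\{T_u<T_v,\ \min(c_u,c_v)\ge T_u,\ z_u\ne z_v\}}{N(T_u)},\qquad A=\sum_{u,v}a_{uv}.
\]
Because $X_k=(D_{1k}S_{0k}-D_{0k}S_{1k})/N_k$, we have
\begin{equation}\label{e:pair}
L=\sum_{u,v}a_{uv}(z_u-z_v).
\end{equation}
Likewise, $A$ is the sum over tables of $A_k=(D_{1k}S_{0k}+D_{0k}S_{1k})/N_k$. Given $\cG_k$, for two units at risk, the first has the event and the second does not with probability $D_kS_k/\{N_k(N_k-1)\}$. Hence
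\begin{equation}\label{e:EA}
\E(A_k\mid\cG_k)=2V_k,\qquad \E|L|\le\E A=2\sigma^2.
\end{equation}

Let $\tau_{uv}$ exchange $T_u$ and $T_v$. It preserves the probability measure. It also preserves the number at risk at $\min(T_u,T_v)$, so $a_{uv}\circ\tau_{uv}=a_{vu}$. Consequently, for any random variables $\Psi_{uv}$,
\begin{equation}\label{e:sym}
\sum_{u,v}\E(a_{uv}\Psi_{uv})=\sum_{u,v}\E\{a_{uv}\,(\Psi_{vu}\circ\tau_{uv})\}.
\end{equation}
Finally, define
\[
\nabla_{uv}W=W-W\circ\tau_{uv},\qquad
\Gamma W=\frac12\sum_{u,v}a_{uv}(z_u-z_v)\nabla_{uv}W,\qquad
\Gamma^*W=\frac12\sum_{u,v}a_{uv}\nabla_{uv}W.
\]

\subsection{Lemmas}

The first lemma is a version of Theorem 4.1 of Zhang (2022), which builds on Shao and Zhang (2019). The second is a form of the classical energy inequality (Garsia 1973). We include their short proofs. The other three are the estimates specific to the logrank statistic.

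\begin{lemma}\label{l:stein}
If $\sigma>0$, then for every function $W$ of the arrangement,
\[
\rho(W)\le\E|1-\Gamma W/\sigma|+2\,\E|\Gamma^*W|/\sigma+\E|W-L/\sigma|.
\]
\end{lemma}

\begin{lemma}\label{l:energy}
Fix a unit $v$. Suppose that $y_k$ is $\cF_k$-measurable, $0\le y_k\le\gamma$, and $\E(y_k\mid\cF_{k-1})\le\gamma h_k\I(v\in\cA_k)$ for every $k$. Then, for $j\ge0$,
\[
\E\Big\{\Big(\sum_{k>j}y_k\Big)^2\Bigm|\cF_j\Big\}\le3\gamma\,\E\Big(\sum_{k>j}y_k\Bigm|\cF_j\Big)\le3\gamma^2.
\]
\end{lemma}

\begin{lemma}\label{l:U}
Let $U^{-v}$ be the value of $U$ after unit $v$ is deleted from the data. Then
\[
\sum_v\E(U-U^{-v})^2\le18\sigma^2,\qquad \Var(U)\le72\sigma^2,\qquad
\sum_{u,v}\E\{a_{uv}(\nabla_{uv}U)^2\}\le54\sigma^2.
\]
\end{lemma}

\begin{lemma}\label{l:A}
We have $\|A-2\sigma^2\|\le18\sigma$. If $\sigma\ge99$, then $\E(L^2A)\le4\sigma^4$.
\end{lemma}

\begin{lemma}\label{l:Gamma}
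We have $\|2\Gamma L-A\|\le5\sigma$ and $\|2\Gamma^*L-L\|\le5\sigma$.
\end{lemma}

\subsection{Proofs of the lemmas}

\begin{proof}[Proof of Lemma \ref{l:stein}]
Fix $x$, and let $f$ be the bounded solution of $f'(w)-wf(w)=\I(w\le x)-\Phi(x)$. Then $0<f\le1$, and $wf(w)$ increases from $\Phi(x)-1$ to $\Phi(x)$ (Chen, Goldstein and Shao 2011, Lemmas 2.2 and 2.3). So $f'=g_1-g_2$, where
\[
g_1(w)=wf(w)-\Phi(x)+\tfrac12,\qquad g_2(w)=\I(w>x)-\tfrac12
\]
are nondecreasing with values in $[-1/2,1/2]$. Put $g=g_1+g_2$. Then $|f'|\le1$, $|g|\le1$, and
\[
|f(w)-f(w')-f'(w)(w-w')|\le(w-w')\{g(w)-g(w')\}.
\]
By \eqref{e:pair} and \eqref{e:sym}, $\E\{Lf(W)\}=\frac12\sum_{u,v}\E\{a_{uv}(z_u-z_v)\nabla_{uv}f(W)\}$. It follows that
\[
|\E\{Lf(W)-f'(W)\Gamma W\}|\le\frac12\sum_{u,v}\E\{a_{uv}\,\nabla_{uv}W\,\nabla_{uv}g(W)\}=2\E\{g(W)\Gamma^*W\},
\]
where the equality uses \eqref{e:sym} again. Now take expectations in
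\[
f'(W)-Wf(W)=f'(W)\Big(1-\frac{\Gamma W}\sigma\Big)+\frac{f'(W)\Gamma W-Lf(W)}\sigma+\Big(\frac L\sigma-W\Big)f(W).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:energy}]
By \eqref{e:haz}, $\E(\sum_{l>k}y_l\mid\cF_k)\le\gamma\E(\sum_{l>k}\delta_{vl}\mid\cF_k)\le\gamma$ for every $k\ge0$. Write $(\sum_{k>j}y_k)^2=\sum_{k>j}y_k(y_k+2\sum_{l>k}y_l)$, and condition the $k$th term on $\cF_k$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:U}]
Both sides of each inequality add over strata, so consider one stratum, of size $n$.

First, we bound the effect of deleting a unit from a table, dropping the index $k$ from the table's entries. If $v\in\cR_k$ and $V>0$, let $b\in\{D,S\}$ and $b'\in\{N_1,N_0\}$ be the two margins that count $v$, and put $w_{vk}=V(1/b+1/b')$. Otherwise put $w_{vk}=0$. Then
\begin{equation}\label{e:del}
|V-V^{-v}|\le w_{vk},\qquad \sum_vw_{vk}=4V.
\end{equation}
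The equality is immediate. The inequality is clear if $v\notin\cR_k$. It is also clear if $V=0$ or $N=2$, since then $V^{-v}=0$. In the remaining case,
\[
\frac{V^{-v}}V=\Big(1-\frac1b\Big)\Big(1-\frac1{b'}\Big)\frac{N^2}{(N-1)(N-2)}.
\]
This is at least $1-1/b-1/b'$. Since $b,b'\le N-1$, it is at most $N^2(N-2)/(N-1)^3\le1+1/(N-1)\le1+1/b$. This proves \eqref{e:del}.

When $V>0$, all four margins are at most $N-1$. Hence $V/D\le1/4$, $V/S\le1/4$ and $V/b'\le DS/N^2\le\min(1/4,D/N)$. So $w_{vk}\le1/2$, and for $v\in\cR_k$,
\[
\E(w_{vk}\mid\cG_k)=\frac{2V}N+\frac V{b'}\le\frac{3D}{2N}.
\]
By \eqref{e:haz}, Lemma \ref{l:energy} applies to $y_k=w_{vk}$ with $\gamma=3/2$. With $I_v=\sum_kw_{vk}$, we obtain
\[
\sum_v\E I_v^2\le\frac92\sum_v\E I_v=18\sigma^2.
\]
The first claim follows because $|U-U^{-v}|\le I_v$.

Second, suppose that $T_u<T_v$, and compare the tables before and after applying $\tau_{uv}$. Tables earlier than $T_u$ agree. At time $T_u$, the margins agree if both units are at risk or if neither is. If exactly one is at risk, the two tables agree once it is deleted. Later tables agree once $v$ is deleted from the original and $u$ from the exchanged one. By \eqref{e:del},
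\[
|\nabla_{uv}U|\le I_u+I_v+(I_u+I_v)\circ\tau_{uv}.
\]
This bound is symmetric in $u,v$ and is trivial if $T_u=T_v$, so it always holds. The random transposition walk has spectral gap $2/n$ (Diaconis and Shahshahani 1981); that is, $\Var(W)\le(2n)^{-1}\sum_{u<v}\E(\nabla_{uv}W)^2$ for every $W$. Therefore
\[
\Var(U)\le\frac1{2n}\sum_{u<v}8(\E I_u^2+\E I_v^2)\le4\sum_v\E I_v^2\le72\sigma^2.
\]

Third, if $a_{uv}>0$, both units are at risk at $T_u$. The comparison above then gives $|\nabla_{uv}U|\le J_{uv}+J_{vu}\circ\tau_{uv}$, where $J_{uv}=\sum_{l:t_l>T_u}w_{vl}$. Since $a_{uv}\delta_{uk}$ is $\cF_k$-measurable, Lemma \ref{l:energy} gives $\E(a_{uv}J_{uv}^2)\le(27/4)\E a_{uv}$. By \eqref{e:sym} and \eqref{e:EA},
\[
\sum_{u,v}\E\{a_{uv}(\nabla_{uv}U)^2\}\le4\sum_{u,v}\E(a_{uv}J_{uv}^2)\le27\,\E A=54\sigma^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:A}]
List all tables stratum by stratum, in time order within each stratum. Enlarge $\cF_k$ and $\cG_k$ to include the earlier strata.

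With the margins fixed, $A_k$ is a quadratic function of $D_{1k}$ with derivative $(S_{0k}+D_{1k}-S_{1k}-D_{0k})/N_k$. This lies in $[-1,1]$ on the interval where the four cells are nonnegative, so $\Var(A_k\mid\cG_k)\le V_k$. The terms $A_k-2V_k$ are martingale differences by \eqref{e:EA}, and thus $\|A-2U\|\le\sigma$. Lemma \ref{l:U} gives $\|A-2\sigma^2\|\le(1+2\sqrt{72})\sigma\le18\sigma$.

A hypergeometric variable is distributed as a sum of independent Bernoulli variables (Vatutin and Mikhailov 1982). Hence $|\E(X_k^3\mid\cG_k)|\le V_k$ and $\E(X_k^4\mid\cG_k)\le3V_k^2+V_k$. Put $L_k=\sum_{j\le k}X_j$, and note that $L_{k-1}^2+V_k\le\E(L^2\mid\cG_k)$. Expanding $L_k^4-L_{k-1}^4$ gives
\begin{align*}
\E L^4&\le\sum_k\E\{V_k(6L_{k-1}^2+4|L_{k-1}|+3V_k+1)\}\\
&\le\sum_k\E[V_k\{8(L_{k-1}^2+V_k)+3\}]\le\E\{U(8L^2+3)\}\le8\|U\|\,\|L^2\|+3\sigma^2.
\end{align*}
Let $\sigma\ge99$. Then $\|U\|\le1.01\sigma^2$ by Lemma \ref{l:U}. Dividing by $\|L^2\|\ge\sigma^2$ gives $\|L^2\|\le8.08\sigma^2+3\le9\sigma^2$. Therefore $\E(L^2A)\le2\sigma^4+9\sigma^2\cdot18\sigma\le4\sigma^4$.
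\end{proof}

\begin{proof}[Proof of Lemma \ref{l:Gamma}]
Suppose that $a_{uv}>0$. Then $\nabla_{uv}X_l$ equals $z_u-z_v$ if $t_l=T_u$, and it vanishes if $t_l<T_u$ or $t_l>T_v$. Consequently, each of $2\Gamma L-A$ and $2\Gamma^*L-L$ is a sum over tables of
\[
M_l=\sum_{u,v}\epsilon_{uv}a_{uv}\I(T_u<t_l\le T_v)\nabla_{uv}X_l,
\]
with $\epsilon_{uv}=z_u-z_v$ and $\epsilon_{uv}=1$, respectively. We show that, in one stratum, the $M_l$ are martingale differences with $\sum_l\E M_l^2\le25\sigma^2$. The lemma then follows from the independence of the strata.

Put
\[
b_{vk}=\sum_ua_{uv}\delta_{uk},\qquad B_{vl}=\sum_{k<l}b_{vk},\qquad B_v=\sum_kb_{vk}.
\]
The variable $b_{vk}$ is $\cF_k$-measurable and is at most $\I(v\in\cA_k)D_k/N_k$. By \eqref{e:EA} and Lemma \ref{l:energy} with $\gamma=1$,
\begin{equation}\label{e:B}
\sum_v\E B_v=2\sigma^2,\qquad\sum_v\E B_v^2\le6\sigma^2.
\end{equation}

First, we write $M_l$ as a linear function of the $\delta_{wl}$. For $v\in\cA_l$, let $\mathcal Q=\cR_l\setminus\{v\}$. Let $\bar z$ be the mean assignment in $\mathcal Q$, taken to be zero if $\mathcal Q$ is empty, and let
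\[
e_v=\frac1{|\mathcal Q|+1}\sum_{w\in\mathcal Q}(\delta_{vl}-\delta_{wl})
=\begin{cases}\delta_{vl}-D_l/N_l,&v\in\cR_l,\\ (N_l\delta_{vl}-D_l)/(N_l+1),&v\notin\cR_l.\end{cases}
\]
The statistic $X_l$ is the centered sum of products of assignments and event indicators over the risk set. By the usual updating formula, adding to $\mathcal Q$ a unit with assignment $z$ and indicator $\delta_{vl}$ increases this sum by $(z-\bar z)e_v$. Hence, when $T_u<t_l\le T_v$,
\[
\nabla_{uv}X_l=\{\I(c_v\ge t_l)(z_v-\bar z)-\I(c_u\ge t_l)(z_u-\bar z)\}\,e_v.
\]
The factor in braces has absolute value at most one. Both it and $a_{uv}\I(T_u<t_l\le T_v)$ are $\cF_{l-1}$-measurable. Thus $M_l=\sum_{v\in\cA_l}\beta_ve_v$, with $\cF_{l-1}$-measurable coefficients satisfying $|\beta_v|\le B_{vl}$. For $v\notin\cR_l$ the factor vanishes unless $c_u\ge t_l$. So $\beta^\circ=\sum_{v\in\cA_l\setminus\cR_l}\beta_v$ satisfies
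\[
|\beta^\circ|\le Q_l:=\sum_{u,v}q_{uv},\qquad\text{where}\quad q_{uv}=a_{uv}\I(T_u<t_l\le T_v,\ c_u\ge t_l).
\]
Let $\bar\beta$ be the mean of the $\beta_v$ over $\cR_l$. Collecting terms, $M_l=\sum_{w\in\cA_l}\alpha_w\delta_{wl}$, where
\[
\alpha_w=\beta_w-\bar\beta-\frac{\beta^\circ}{N_l+1}\quad(w\in\cR_l),\qquad
\alpha_w=\frac{N_l\beta_w}{N_l+1}\quad(w\in\cA_l\setminus\cR_l).
\]
These coefficients sum to zero, and $\sum\alpha_w^2\le\sum\beta_w^2+N_l(\beta^\circ)^2/(N_l+1)^2$. By \eqref{e:srs}, $\E(M_l\mid\cF_{l-1})=0$ and
\begin{equation}\label{e:M}
\E M_l^2\le h_l\,\E\Big(\sum_{v\in\cA_l}B_{vl}^2+\frac{Q_l^2}{N_l+2}\Big).
\end{equation}

Second, we bound the last term by expanding $Q_l^2$ into products $q_{uv}q_{u'v'}$. Since $\sum_vq_{uv}\le1$, the products with $u=u'$ total at most $Q_l\le\sum_{v\in\cA_l}B_{vl}$. Those with $v=v'$ total at most $\sum_{v\in\cA_l}B_{vl}^2$. In every other nonzero product the four units are distinct, because $v,v'\in\cA_l$ and $u,u'\notin\cA_l$.

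For such a product, apply both $\tau_{uv}$ and $\tau_{u'v'}$. Afterwards $u$ and $u'$ are at risk at $t_l$, while $v$ and $v'$ have event times before $t_l$. The count $N_l$ rises by at most two. The number at risk at each of the original times $T_u,T_{u'}$ was at least two and rises by at most one, so it grows by a factor of at most $3/2$. Therefore
\[
\frac{q_{uv}q_{u'v'}}{N_l+2}\le\frac94\left\{\frac{a_{vu}a_{v'u'}\,\I(T_v<t_l,\ T_{v'}<t_l,\ u\in\cR_l,\ u'\in\cR_l)}{N_l}\right\}\circ\tau_{uv}\circ\tau_{u'v'}.
\]
The exchanges preserve expectations. Summing over the four units and using the Cauchy--Schwarz inequality, these products contribute at most
\[
\frac94\,\E\Big\{\frac1{N_l}\Big(\sum_{u\in\cR_l}B_{ul}\Big)^2\Big\}\le\frac94\,\E\sum_{u\in\cA_l}B_{ul}^2.
\]
Using $N_l+2\ge2$ for the other products, \eqref{e:M} becomes
\[
\E M_l^2\le h_l\,\E\sum_{v\in\cA_l}\Big(\frac12B_{vl}+\frac{15}4B_{vl}^2\Big).
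\]

Third, we sum over $l$. Since $B_{vl}$ is $\cF_{l-1}$-measurable, \eqref{e:haz} lets us replace $h_l\I(v\in\cA_l)$ by $\delta_{vl}$. Also, $B_{vl}=B_v$ when $\delta_{vl}=1$. By \eqref{e:B},
\[
\sum_l\E M_l^2\le\sum_v\E\Big(\frac12B_v+\frac{15}4B_v^2\Big)\le\frac{47}2\sigma^2\le25\sigma^2.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{t:perm}}

\begin{proof}
The bound is trivial for $\sigma\le99$, so let $\sigma>99$. Define
\[
\overline U=\max(U,2\sigma^2/3),\qquad r=\sigma\,\overline U^{-1/2},\qquad W=rL/\sigma.
\]
By Lemma \ref{l:U} and Chebyshev's inequality, $\pr(W\ne\LR)\le648/\sigma^2\le7/\sigma$. Also,
\[
r\le\frac54,\qquad |r-1|=\frac{|\overline U-\sigma^2|}{\overline U+\sigma\overline U^{1/2}}\le\frac{|U-\sigma^2|}{1.48\,\sigma^2},\qquad
|\nabla_{uv}r|\le\frac{|\nabla_{uv}U|}{\sigma^2},
\]
where the last bound follows from the mean value theorem. In particular, $\|r-1\|\le6/\sigma$.

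We have $\sigma\nabla_{uv}W=r\nabla_{uv}L+(L\circ\tau_{uv})\nabla_{uv}r$. So both $|\sigma\Gamma W-r\Gamma L|$ and $|\sigma\Gamma^*W-r\Gamma^*L|$ are at most
\[
\zeta=\frac12\sum_{u,v}a_{uv}\,|L\circ\tau_{uv}|\,|\nabla_{uv}r|.
\]
By \eqref{e:sym}, the Cauchy--Schwarz inequality, and Lemmas \ref{l:U} and \ref{l:A},
\[
\E\zeta=\frac12\sum_{u,v}\E(a_{uv}|L|\,|\nabla_{uv}r|)\le\frac{\{\E(L^2A)\}^{1/2}(54\sigma^2)^{1/2}}{2\sigma^2}\le8\sigma.
\]
Lemmas \ref{l:A} and \ref{l:Gamma} give $\|\Gamma L-\sigma^2\|\le12\sigma$ and $\|\Gamma^*L\|\le3\sigma$. The three terms in Lemma \ref{l:stein} therefore satisfy
\begin{align*}
\E|1-\Gamma W/\sigma|&\le\|r-1\|+\sigma^{-2}\big(\tfrac54\|\Gamma L-\sigma^2\|+\E\zeta\big)\le29/\sigma,\\
2\,\E|\Gamma^*W|/\sigma&\le2\sigma^{-2}\big(\tfrac54\|\Gamma^*L\|+\E\zeta\big)\le24/\sigma,\\
\E|W-L/\sigma|&\le\|r-1\|\le6/\sigma.
\end{align*}
Altogether, $\rho(\LR)\le(7+29+24+6)/\sigma=66/\sigma\le100/(1+\sigma)$.
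\end{proof}

\section{From the permutation model to randomized experiments}\label{app:main}

\begin{proof}[Proof of Theorems \ref{t:exch} and \ref{t:super}]
Write $\xi_i=(Z_i,C_i)$. Let $\pi$ be uniform among the permutations that preserve the strata, and independent of everything else. Under Assumption \ref{a:exch} and $H_0$, the $T_i$ are fixed, and $(\xi_{\pi^{-1}(i)},T_i)_{i\le n}$ has the same distribution as $(\xi_i,T_i)_{i\le n}$. Relabeling units within strata changes no table. So the tables have the same joint distribution as those computed from
\begin{equation}\label{e:rep}
(\xi_v,T_{\pi(v)})_{v\le n}.
\end{equation}
In the setting of Theorem \ref{t:super}, the $\xi_v$ are fixed, and this representation holds by assumption.

Given the two lists $(\xi_v)$ and $(T_i)$, \eqref{e:rep} is the permutation model. Averaging shows that \eqref{e:EV}, the bound $\E|L|\le2\sigma^2$, and the orthogonality of the $X_k$ all hold under Assumption \ref{a:exch} and $H_0$. Let $s^2$ be the conditional mean of $U$ given the two lists, with $s\ge0$. By Theorem \ref{t:perm},
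\begin{equation}\label{e:mix}
\rho(\LR)\le\E\min\{1,\,100/(1+s)\}.
\end{equation}
The function $x\mapsto1/(1+\sqrt x)$ is convex on $[0,\infty)$. The conditional Jensen inequality thus bounds the right side by $100\,\E\{1/(1+\sqrt U)\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:design}]
Under Assumption \ref{a:design}, the $\xi_v$ in \eqref{e:rep} can be taken to be independent. In a Bernoulli stratum they already are. In a completely randomized stratum, fix any assignment vector with the right number of treated units, and draw each censoring time independently from the distribution for its arm. A uniform permutation of these pairs has the required distribution.

The Efron--Stein inequality states that a function $f$ of independent variables satisfies $\Var(f)\le\sum_v\E(f-f_v)^2$ whenever $f_v$ does not depend on the $v$th variable (Boucheron, Lugosi and Massart 2013, Theorem 3.1). Take $f=s^2$, and let $f_v$ be the average of $U^{-v}$ over $\pi$, which does not depend on $\xi_v$. Jensen's inequality and Lemma \ref{l:U} give
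\[
\Var(s^2)\le18\,\E s^2=18\sigma^2,\qquad \Var(U)\le72\,\E s^2+\Var(s^2)\le90\sigma^2.
\]
By Chebyshev's inequality, $\pr(s<0.9\sigma)\le18/(0.19\sigma)^2\le500/\sigma^2$. For $\sigma\ge120$, \eqref{e:mix} then gives
\[
\rho(\LR)\le\frac{100}{0.9\sigma}+\frac{500}{\sigma^2}\le\frac{120}\sigma.
\]
For smaller $\sigma$ the bound is trivial. This proves \eqref{e:main}.

Under either design, $\pr(Z_i=1,Z_j=0)\ge p_1p_0$ for distinct units in a stratum. Hence $\E(N_{1k}N_{0k})\ge n_k(n_k-1)p_1p_0G_1(t_k)G_0(t_k)$. Combining this with \eqref{e:EV} and $N_k\le n_k$ proves \eqref{e:lower}.
\end{proof}

\section{Necessity of a diverging variance}\label{app:nec}

\subsection{Lemmas}

In this appendix there is one stratum, the $T_i$ are fixed, and the pairs $(Z_i,C_i)$ are i.i.d. Define
\begin{gather*}
g_k=p_1G_1(t_k)+p_0G_0(t_k),\qquad \phi_k=p_1G_1(t_k)/g_k,\qquad \psi_k=\min(\phi_k,1-\phi_k),\\
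\mu_k=n_kg_k,\qquad m_k=\mu_k\psi_k=n_k\min_zp_zG_z(t_k),\qquad \eta_k=\min(h_k,1-h_k).
\end{gather*}
Thus $m_k$ is the smaller of the two expected numbers at risk, and it is nonincreasing in $k$. Let $\cI_k=\{i:T_i=t_k\}$ if $h_k\le1/2$, and $\cI_k=\{i:T_i>t_k\}$ otherwise, so that $|\cI_k|=\eta_kn_k$. Put $Y_k=\sum_{i\in\cI_k}\I(C_i\ge t_k)$. This is $D_k$ in the first case and $S_k$ in the second.

We use the following facts from Li and Small (2023, Appendix A4). The count $N_k$ is binomial with parameters $(n_k,g_k)$. Given $N_k$, the counts $N_{1k}$ and $D_k$ are independent. The former is binomial with parameters $(N_k,\phi_k)$. The latter is hypergeometric, with $N_k$ draws from $n_k$ items of which $d_k$ are successes.

\begin{lemma}\label{l:approx}
If $m_k\ge1$, then $\eta_km_k\le8\,\E V_k$. Moreover, for a nonrandom sign $\epsilon_k$,
\begin{align*}
\E|V_k-\phi_k(1-\phi_k)Y_k|&\le8(m_k^{-1/2}+\eta_k)\,\E V_k,\\
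\E\,\mathrm{dist}(X_k-\epsilon_k\psi_kY_k,\ \mathbb Z)&\le8m_k^{-1/2}\,\E V_k.
\end{align*}
\end{lemma}

\begin{lemma}\label{l:event}
For every $R\ge4$, there is an event $\cE$ with $\pr(\cE)\ge4^{-R}$ such that
\begin{itemize}
\item[(i)] if $m_k\le R$, then $V_k=0$ on $\cE$;
\item[(ii)] if $m_k>R$, then $\E(Y_k\mid\cE)\le\E Y_k$ and $\E(V_k\mid\cE)\le72\,\E V_k$.
\end{itemize}
\end{lemma}

\subsection{Proofs of the lemmas}

\begin{proof}[Proof of Lemma \ref{l:approx}]
We drop the index $k$. Since $\mu\ge2m\ge2$, \eqref{e:EV} gives
\[
\E V=\kappa\,\phi(1-\phi)\,\E\max(N-1,0)\ge\frac\eta2\cdot\frac\psi2\cdot\frac\mu2=\frac{\eta m}8.
\]
Let $\hat\phi=N_1/N$. By conditional independence,
\begin{equation}\label{e:phat}
\E(Y|\hat\phi-\phi|)=\eta\,\E|N_1-\phi N|\le\eta\sqrt m.
\end{equation}
Now $X=D_1-D\hat\phi=S\hat\phi-S_1$, and $Y\phi$ is congruent to $\pm Y\psi$ modulo one, with a nonrandom sign. So \eqref{e:phat} proves the bound for $X$.

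For $N\ge2$ we have $V=Y\hat\phi(1-\hat\phi)\{1-(Y-1)/(N-1)\}$, and hence
\[
|V-\phi(1-\phi)Y|\le Y|\hat\phi-\phi|+\psi\,\frac{Y(Y-1)}{N-1}.
\]
This also holds for $N\le1$, because then $V=0$ and $\hat\phi\in\{0,1\}$. Since $\E\{Y(Y-1)\mid N\}\le\eta^2N(N-1)$, the right side has mean at most $\eta\sqrt m+\eta^2m$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:event}]
If every $m_k$ exceeds $R$, take $\cE$ to be the whole space. Otherwise, let $j$ be the first index with $m_j\le R$. Choose the arm $z$ that minimizes $q=p_zG_z(t_j)$, and let $\cE=\{N_{zj}=0\}$. Then (i) holds. Since $q\le1/2$ and $n_jq\le R$, we have $\pr(\cE)=(1-q)^{n_j}\ge4^{-R}$.

Given $\cE$, the units remain independent, and the probability of any event concerning a single unit at most doubles. Fix $k<j$. For the $n_j$ units with $T_i\ge t_j$,
\[
\pr(C_i\ge t_k\mid\cE)=\frac{g_k-q}{1-q}\in[g_k-q,\ g_k],
\]
and the other units are unaffected. Hence $\E(Y_k\mid\cE)\le\E Y_k$ and $\E(N_k\mid\cE)\ge\mu_k-R$.

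Let $N'$ be the number at risk at $t_k$ when at most two specified units are left out. Since $\mu_k>2R\ge8$, its conditional mean is at least $\mu_k-R-2\ge\mu_k/4$. It is a sum of conditionally independent indicators, so
\[
\E\Big(\frac1{1+N'}\Bigm|\cE\Big)=\int_0^1\E(x^{N'}\mid\cE)\,dx\le\int_0^1e^{-(1-x)\mu_k/4}\,dx\le\frac4{\mu_k}.
\]
Let $z'$ be an arm with $p_{z'}G_{z'}(t_k)=\psi_kg_k$. We have $V_k\le Y_kN_{z'k}/N_k$. Expand $Y_kN_{z'k}$ as a sum over a unit of $\cI_k$ and a second, possibly identical, unit with event time at least $t_k$. This gives
\[
\E(V_k\mid\cE)\le\eta_kn_k\,(n_kg_k+1)\,2\psi_kg_k\cdot\frac4{\mu_k}=8\eta_k\psi_k(\mu_k+1)\le9\eta_km_k\le72\,\E V_k.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{t:iff}}

\begin{proof}
Theorem \ref{t:design} shows that (a) implies (b). Suppose that (b) holds and (a) fails. Pass to a subsequence along which $\sigma\to\sigma_0<\infty$. By (b), $L/\sigma$ converges in distribution to $\mathcal N(0,1)$. Since $\E|L|/\sigma\le2\sigma$, we must have $\sigma_0>0$. Thus $U\to\sigma_0^2$ in probability, and $L\to\mathcal N(0,\sigma_0^2)$ in distribution.

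First, we approximate the tables at which both arms are large. Along a further subsequence, $\sum_{k:m_k>R}\E V_k$ has a limit $\nu(R)$ for every positive integer $R$. Let $\nu=\lim_{R\to\infty}\nu(R)\le\sigma_0^2$. Choose $R_n\to\infty$ so slowly that $\sum_{k:m_k>R_n}\E V_k\to\nu$. Call $k$ \emph{early} if $m_k>R_n$, and define
\[
\widetilde U=\sum_{k\text{ early}}\phi_k(1-\phi_k)Y_k,\qquad \widetilde L=\sum_{k\text{ early}}\epsilon_k\psi_kY_k.
\]
By Lemma \ref{l:approx}, every early index has $\eta_k\le8\sigma^2/R_n$, and so
\begin{equation}\label{e:early}
\E\Big|\sum_{k\text{ early}}V_k-\widetilde U\Big|\to0,\qquad
\E\,\mathrm{dist}\Big(\sum_{k\text{ early}}X_k-\widetilde L,\ \mathbb Z\Big)\to0.
\end{equation}
If an early index $k<K$ has $h_k>1/2$, then $m_{k+1}\le\eta_km_k\le8\sigma^2$. For large $n$, only the last early index can therefore have $h_k>1/2$. The early sets $\cI_k$ are then disjoint, and the early $Y_k$ are independent.

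Second, we show that $\nu=\sigma_0^2$. Fix an integer $R\ge4$ and take $\cE$ from Lemma \ref{l:event}. Its probability is bounded away from zero. So the first limit in \eqref{e:early} and the convergence $U\to\sigma_0^2$ also hold given $\cE$. Split the indices according to $m_k>R_n$, $R<m_k\le R_n$ and $m_k\le R$. Fatou's lemma and Lemma \ref{l:event} give
\[
\sigma_0^2\le\liminf_n\E(U\mid\cE)\le\lim_n\Big(\E\widetilde U+72\sum_{k:R<m_k\le R_n}\E V_k\Big)=\nu+72\{\nu(R)-\nu\}.
\]
Letting $R\to\infty$ shows that $\nu=\sigma_0^2$. Hence $\sum\E V_k\to0$ over the indices that are not early. The contribution of these tables to $U$ tends to zero in probability. So does their contribution to $L$, because the $X_k$ are orthogonal.

Third, we reach a contradiction. By \eqref{e:early}, $\widetilde U\to\sigma_0^2$ and $\mathrm{dist}(L-\widetilde L,\mathbb Z)\to0$ in probability. The variable $\widetilde U$ is a sum over units of independent terms in $[0,1/4]$, and its mean is bounded. Its fourth moment is therefore bounded, and so $\Var(\widetilde U)\to0$. Since $\psi_k\le2\phi_k(1-\phi_k)$, independence gives $\Var(\widetilde L)\le4\Var(\widetilde U)\to0$. It follows that $|\E e^{2\pi\mathrm iL}|\to1$. But the Gaussian limit of $L$ requires $\E e^{2\pi\mathrm iL}\to e^{-2\pi^2\sigma_0^2}<1$. Therefore (b) implies (a).
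\end{proof}

\end{document}
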